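\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Composing Logarithmic Hyperseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of van den Dries, van der Hoeven, and Kaplan on the existence and uniqueness of composition for logarithmic hyperseries. The proof also shows that one of their three normalizing conditions is redundant.
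\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent
The transseries of Dahn and G\"oring~\cite{DG} and of \'Ecalle~\cite{E} are formal expansions in a variable $x>\R$, built with exponentials, logarithms, and infinite sums. Each positive infinite transseries exceeds one of the iterated logarithms $\ell_0=x$, $\ell_1=\log x$, $\ell_2=\log\log x,\dots$. To describe slower growth, one continues this sequence into the transfinite. Schmeling~\cite{S} did so up to $\omega^\omega$. Van den Dries, van der Hoeven, and Kaplan~\cite{DHK} used all ordinals and obtained the field $\LL$ of logarithmic hyperseries, with a derivation and a composition. Their main theorem, the existence and uniqueness of this composition, underlies the theory of hyperserial fields~\cite{BHK} and its application to surreal numbers~\cite{BH}. We know of no proof of it besides the original one.

Here we give a much shorter proof. It assumes only standard facts about Hahn series and ordinal arithmetic, and uses no result of~\cite{DHK}. We begin with the definitions needed to state the theorem. The letters $\alpha,\beta,\gamma,\eta,\kappa,\lambda,\mu,\nu$ denote ordinals, limit ordinals are nonzero, and $k,n$ denote natural numbers. Proper classes are understood as in NBG set theory.

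\subsection*{The field $\LL$}
A \emph{monomial} is a formal product $\ell^r=\prod_\beta \ell_\beta^{r_\beta}$ with real exponents $r_\beta$ that vanish from some ordinal on. The monomials form a group $\fL$, ordered by declaring $\ell^r\succ 1$ if the first nonzero $r_\beta$ is positive. Those with $r_\beta=0$ for all $\beta\ge\alpha$ form the subgroup $\fL_{<\alpha}$. We put $x:=\ell_0$. A set of monomials is \emph{well-based} if it contains no infinite strictly increasing sequence. The field $\LL$ consists of the series $f=\sum_{\fm}f_{\fm}\fm$ with real coefficients whose support $\supp f:=\{\fm\in\fL: f_{\fm}\ne0\}$ is a well-based set. Thus $\LL$ is the union of the Hahn fields $\LL_{<\alpha}:=\R[[\fL_{<\alpha}]]$.

For $f\ne0$, let $\fd(f):=\max\supp f$. The sign of $f$ is the sign of $f_{\fd(f)}$. We write $f\preceq g$ if $|f|\le n|g|$ for some $n$; for nonzero $f,g$ this means $\fd(f)\preceq\fd(g)$. We write $f\prec g$ if $g\not\preceq f$, and $f\sim g$ if $f-g\prec g$. The symbols $O(h)$ and $o(h)$ stand for series that are $\preceq h$ and $\prec h$, respectively. The \emph{constant term} of $f$ is $f_1$.

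A family $(f_i)$, indexed by a set, is \emph{summable} if $\bigcup_i\supp f_i$ is well-based and each monomial lies in only finitely many $\supp f_i$. Its sum is then taken coefficientwise. An $\R$-linear map is \emph{strongly linear} if it preserves summable families and their sums.

\subsection*{The logarithm and the derivation}
Each $f>0$ is uniquely $a\ell^r(1+\epsilon)$ with $a\in\R^{>}$ and $\epsilon\prec1$, and
\begin{equation}\label{log}
\log f\ :=\ \sum_\beta r_\beta\ell_{\beta+1}+\log a+\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\epsilon^n.
\end{equation}
The derivation $f\mapsto f'$ of $\LL$ is the strongly linear map given on monomials by
\begin{equation}\label{der}
\ell_\beta'\ =\ \prod_{\gamma<\beta}\ell_\gamma^{-1},\qquad (\ell^r)'\ =\ \ell^r\sum_\beta r_\beta\ell_{\beta+1}'.
\end{equation}
Its existence is checked in Section~\ref{prelim}.

\subsection*{Composition}
Let $\LL^{>\R}$ be the class of positive infinite series. A \emph{composition on $\LL$} is a map $\circ\colon\LL\times\LL^{>\R}\to\LL$ such that for all $f\in\LL$ and $g,h\in\LL^{>\R}$:
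\begin{enumerate}
\item[(CL1)] $u\mapsto u\circ g$ is an endomorphism of the $\R$-algebra $\LL$;
\item[(CL2)] $f\circ x=f$ and $x\circ g=g$;
\item[(CL3)] $(\log f)\circ g=\log(f\circ g)$ if $f>0$;
\item[(CL4)] $u\mapsto u\circ g$ is strongly linear;
\item[(CL5)] $(f\circ g)\circ h=f\circ(g\circ h)$.
\end{enumerate}
It \emph{admits Taylor expansion} if, whenever $f,g,h\in\LL$, $g>\R$, and $h\prec g$, the sum below exists and
\[ f\circ(g+h)\ =\ \sum_{n\ge0}\frac{f^{(n)}\circ g}{n!}\,h^n. \]
The following is \cite[Theorem~1.3]{DHK}, except for its last sentence.

\begin{theorem}\label{main}
Exactly one composition $\circ$ on $\LL$ admits Taylor expansion and satisfies, for all $\beta,\gamma$:
\begin{enumerate}
\item[(N1)] $\ell_\gamma\circ\ell_{\omega^\beta}=\ell_{\omega^\beta+\gamma}$ if $\gamma<\omega^{\beta+1}$;
\item[(N2)] $\ell_{\omega^{\beta+1}}\circ\ell_{\omega^\beta}=\ell_{\omega^{\beta+1}}-1$;
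\item[(N3)] $\ell_{\omega^\gamma}\circ\ell_{\omega^\beta}$ has constant term $0$ if $\gamma$ is a limit ordinal and $\gamma>\beta$.
\end{enumerate}
Uniqueness still holds if \textup{(N3)} is omitted.
\end{theorem}

\subsection*{The proof}
In~\cite{DHK} the series $f\circ g$ is defined in layers: for $g=\ell_{\omega^\beta}$, then for $g=\ell_\gamma$, then for arbitrary $g$. The last layer treats the $\ell_n$ and the transfinite $\ell_\gamma$ separately and joins the two parts by a summability argument in an iterated Hahn field. Compatibility with the logarithm and the chain rule are verified layer by layer. Associativity and Taylor expansion then need a transfinite induction each.

We work instead with the sequence $(\ell_\gamma\circ g)_\gamma$. The sequences that come from a map respecting sums, products, logarithms, and the chain rule have a simple description, and we call them \emph{towers}. Towers can be cut and spliced, and every shifted sequence $(\ell_{\lambda+\gamma})_\gamma$ is a tower. The tower for $g$ is obtained from a shifted sequence by finitely many applications of one Taylor lemma. For example, the tower for $g=\ell_1$ arises from $(\ell_{1+\gamma})_\gamma$ by deforming the tail that starts at $\ell_\omega$ into one that starts at $\ell_\omega-1$.

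This is done in Section~\ref{towers}. A tower is determined by its first term and its constant terms at limit ordinals, so the required identities reduce to comparing these data (Section~\ref{existence}). Uniqueness is proved in Section~\ref{uniqueness}. We need no integration, no inversion of operators, no iterated Hahn fields, and no combinatorial analysis of the supports of iterated logarithms.

Several ideas are taken from~\cite{DHK}, whose arXiv numbering we use: Taylor deformations (Section~2), the ordinal $\lambda_g$ and the integers we call $c(\lambda,\mu)$ (Section~5), the uniform bound on supports (Lemma~6.1), the formulas behind \eqref{char} and Lemma~\ref{cocycle} (Corollary~7.10 and Lemma~7.12), the comparison of derivatives and constant terms (Proposition~7.14 and Corollary~7.16), and the passage from Taylor expansion to the chain rule (Lemma~9.2). The freedom to vary integration constants is noted in the final remarks of that paper. Bagayoko and Mantova~\cite{BM} study Taylor deformations in much greater generality. What is new here is the construction by splicing towers, and the uniqueness argument that dispenses with (N3).

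\section{Preliminaries}\label{prelim}

\subsection*{Summability}
We use the following standard facts; see~\cite{N} and~\cite[Section~3]{H}. A summable family stays summable when its terms are multiplied by arbitrary real numbers, and its terms may be regrouped at will. If $(f_i)$ and $(g_j)$ are summable, then so is $(f_ig_j)_{i,j}$, with sum $(\sum_i f_i)(\sum_j g_j)$. We also use \emph{Neumann's Lemma}:
\begin{itemize}
\item if $\fS,\fT\subseteq\fL$ are well-based, then so is $\fS\fT$, and each monomial is the product of only finitely many pairs in $\fS\times\fT$;
\item if $\fS\preceq1$ is well-based, then so is the monoid $\fS^\infty$ that it generates;
\item if $\epsilon\prec1$, then $(\epsilon^n)_n$ is summable.
\end{itemize}
The next lemma is a familiar special case of \cite[Proposition~3.5]{H}.

\begin{lemma}\label{extend}
Let $\phi\colon\fL_{<\alpha}\to\LL$ be a map. Suppose that $\supp\phi(\fm)\subseteq\fS\,\theta(\fm)$ for all $\fm$, where $\fS$ is well-based and $\theta\colon\fL_{<\alpha}\to\fL$ is strictly increasing. Then $\phi$ has a unique strongly linear extension $\LL_{<\alpha}\to\LL$.
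\end{lemma}

\begin{proof}
Let $(f_i)$ be summable in $\LL_{<\alpha}$, and put $\fT:=\bigcup_i\supp f_i$. Then $\theta(\fT)$ is well-based, so $(\phi(\fm))_{\fm\in\fT}$ is summable by Neumann's Lemma. Each $\fm$ lies in only finitely many $\supp f_i$, so $(f_{i,\fm}\phi(\fm))_{i,\fm}$ is summable too. Hence $f\mapsto\sum_{\fm}f_{\fm}\phi(\fm)$ is defined, and regrouping shows that it is strongly linear. Uniqueness is clear.
\end{proof}

\noindent
An identity whose sides are strongly linear in each argument need only be checked on monomials. For instance, the extension in Lemma~\ref{extend} is multiplicative if $\phi$ is.

Positive elements of $\LL_{<\alpha}$ are squares, by the binomial series. So every $\R$-algebra morphism $\LL_{<\alpha}\to\LL$ is an ordered field embedding, and preserves $\preceq$, $\prec$, and $\sim$.

\subsection*{Logarithms and products}
By \eqref{log}, the logarithm is an isomorphism from the multiplicative group $\LL^{>}$ onto the additive group of series whose infinite monomials all have the form $\ell_{\beta+1}$. Its inverse is given by
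\begin{equation}\label{exp}
\exp\Big(\sum_\beta s_\beta\ell_{\beta+1}+a+\epsilon\Big)\ =\ \mathrm{e}^a\,\ell^s\sum_{n\ge0}\frac{\epsilon^n}{n!}\qquad(a\in\R,\ \epsilon\prec1).
\end{equation}
The domain of $\exp$ is closed under real multiples and under sums of summable families. So if the $y_i$ are positive and $(\log y_i)$ is summable, we can define
\[ \prod_i y_i^{r_i}\ :=\ \exp\sum_i r_i\log y_i\qquad(r_i\in\R). \]
This agrees with the notation for monomials. For $f,g>0$ we have $f\succ1$ iff $\log f>\R$, and $f\sim g$ iff $\log f=\log g+o(1)$.

For $g>\R$ with $\fd(g)=\ell^r$, let $\lambda_g$ be the least $\lambda$ with $r_\lambda\ne0$. Then $r_{\lambda_g}>0$ and $\log g\sim r_{\lambda_g}\ell_{\lambda_g+1}$. Therefore
\begin{equation}\label{loglog}
g\ \succ\ \log g\ >\ \R,\qquad \log\log g\ \sim\ \ell_{\lambda_g+2}.
\end{equation}

\subsection*{The derivation}
The monomials $\ell_\beta'$ in \eqref{der} decrease strictly with $\beta$, and $\ell_1'=x^{-1}$. Thus
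\[ \fD_\alpha\ :=\ \{x\ell_{\beta+1}':\ \beta<\alpha\}\ \subseteq\ \fL_{<\alpha} \]
is well-based and $\preceq1$, and $\supp\fm'\subseteq\fD_\alpha\,\fm/x$ for $\fm\in\fL_{<\alpha}$. By Lemma~\ref{extend}, \eqref{der} defines a strongly linear map on each $\LL_{<\alpha}$, hence on $\LL$. It satisfies the Leibniz rule on monomials, hence everywhere.

\begin{lemma}\label{derfacts}
Let $f\in\LL_{<\alpha}$. Then:
\begin{enumerate}
\item[(i)] $\supp(x^nf^{(n)})\subseteq\fD_\alpha^\infty\cdot\supp f$, and $f\succeq xf'\succeq x^2f''\succeq\cdots$;
\item[(ii)] if $f>0$, then $(\log f)'=f'/f$;
\item[(iii)] if $f'=0$, then $f\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the inclusion $\supp(xu')\subseteq\fD_\alpha\cdot\supp u$ to $u=f,f',f'',\dots$. Both sides of (ii) turn products into sums. They agree on $\R^{>}$, on monomials by \eqref{der}, and on $1+\epsilon$ with $\epsilon\prec1$ by termwise differentiation.

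For (iii), let $\fm\prec\fn$ be monomials different from $1$, with first nonzero exponents at $\beta$ and $\gamma$. Then $\fd(\fm')=\fm\ell_{\beta+1}'$ and $\fd(\fn')=\fn\ell_{\gamma+1}'$. We claim that $\fm'\prec\fn'$. This is clear if $\beta=\gamma$. Otherwise the exponents of $\fm$ and $\fn$ first differ at $\min(\beta,\gamma)$, while those of $\ell_{\beta+1}'$ and $\ell_{\gamma+1}'$ agree up to and including this index, and the claim follows. So if $f\notin\R$ and $\fn$ is the largest monomial $\ne1$ in $\supp f$, then $f'\sim f_{\fn}\fn'\ne0$.
\end{proof}

\subsection*{An identity for ordinals}
If $\mu=\omega^{\beta+1}$, let $c(\lambda,\mu)$ be the coefficient of $\omega^\beta$ in the Cantor normal form of $\lambda$. If $\mu$ is not of this form, put $c(\lambda,\mu):=0$. For fixed $\lambda$, only finitely many $c(\lambda,\mu)$ are nonzero.

\begin{lemma}\label{cocycle}
If $\mu>0$, then $c(\kappa+\lambda,\mu)=c(\lambda,\mu)+c(\kappa,\lambda+\mu)$.
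\end{lemma}

\begin{proof}
A power of $\omega$ is not a sum of two smaller ordinals, so $\lambda+\mu$ can be a power of $\omega$ only if it equals $\mu$. Hence all three terms vanish unless $\mu=\omega^{\beta+1}$ for some $\beta$, which we now assume. If $\lambda<\mu$, then $\lambda+\mu=\mu$ and no exponent of $\lambda$ exceeds $\beta$, so the coefficients of $\omega^\beta$ in $\kappa$ and $\lambda$ add up in $\kappa+\lambda$. If $\lambda\ge\mu$, then $\lambda+\mu\ne\mu$, so $c(\kappa,\lambda+\mu)=0$. In this case the leading term of $\lambda$ absorbs the $\omega^\beta$-term of $\kappa$, so $c(\kappa+\lambda,\mu)=c(\lambda,\mu)$.
\end{proof}

\section{Substitutions and Towers}\label{towers}

\noindent
\emph{In this section $\alpha$ is an infinite power of $\omega$, and $K:=\LL_{<\alpha}$.} Then $K$ is closed under the derivation and the logarithm. For $\nu<\alpha$, the map $\gamma\mapsto\nu+\gamma$ is an increasing bijection from $\alpha$ onto $[\nu,\alpha)$.

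\subsection*{Towers}
A \textbf{substitution} on $K$ is a strongly linear $\R$-algebra morphism $\Phi\colon K\to\LL$ that commutes with $\log$ and obeys the chain rule
\[ \Phi(f)'\ =\ \Phi(f')\cdot\Phi(x)'\qquad(f\in K). \]
Substitutions on $\LL$ are defined in the same way. A \textbf{tower} is a summable family $y=(y_\gamma)_{\gamma<\alpha}$ in $\LL^{>\R}$ such that for all $\gamma<\alpha$:
\begin{enumerate}
\item[(T1)] $y_\beta\succ y_\gamma$ for $\beta<\gamma$;
\item[(T2)] $y_{\gamma+1}=\log y_\gamma$;
\item[(T3)] $y_\gamma'\prod_{\beta<\gamma}y_\beta=y_0'$.
\end{enumerate}
The product in (T3) exists by (T2) and summability. By \eqref{der}, $(\ell_{\lambda+\gamma})_{\gamma<\alpha}$ is a tower for every ordinal $\lambda$. If $y$ is a tower and $\nu<\alpha$, then so is its \emph{tail} $(y_{\nu+\gamma})_{\gamma<\alpha}$, since
\[ y_{\nu+\gamma}'\prod_{\beta<\gamma}y_{\nu+\beta}\ =\ y_0'\Big/\prod_{\beta<\nu}y_\beta\ =\ y_\nu'. \]

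\begin{lemma}\label{bijection}
The map $\Phi\mapsto(\Phi(\ell_\gamma))_{\gamma<\alpha}$ is a bijection from the substitutions on $K$ onto the towers.
\end{lemma}

\begin{proof}
Let $\Phi$ be a substitution and put $y_\gamma:=\Phi(\ell_\gamma)$. This family inherits summability, (T1), and (T2) from $(\ell_\gamma)$. Taking logarithms gives
\begin{equation}\label{monomial}
\Phi(\ell^r)\ =\ \prod_{\beta<\alpha}y_\beta^{r_\beta}\ =\ \exp\sum_{\beta<\alpha}r_\beta y_{\beta+1}.
\end{equation}
Thus $y$ determines $\Phi$, and (T3) is the chain rule for $f=\ell_\gamma$.

Conversely, given a tower $y$, define a group morphism $\Phi\colon\fL_{<\alpha}\to\LL^{>}$ by \eqref{monomial}. Then $\Phi(\ell_\gamma)=y_\gamma$. If $\ell^r\succ1$ has its first nonzero exponent at $\beta$, then (T1) gives $\log\Phi(\ell^r)\sim r_\beta y_{\beta+1}>\R$, so $\Phi(\ell^r)\succ1$. Hence the group morphism $\theta(\fm):=\fd(\Phi(\fm))$ is strictly increasing. Let $\fS$ be the well-based set of monomials $\prec1$ in $\bigcup_\gamma\supp y_\gamma$. By \eqref{exp} and \eqref{monomial},
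\[ \supp\Phi(\fm)\ \subseteq\ \fS^\infty\,\theta(\fm)\qquad(\fm\in\fL_{<\alpha}). \]
So Lemma~\ref{extend} extends $\Phi$ to a strongly linear $\R$-algebra morphism $K\to\LL$.

The identity $\Phi(\log f)=\log\Phi(f)$ holds for $f\in\R^{>}$, for monomials by \eqref{monomial}, and for $f=1+\epsilon$ with $\epsilon\prec1$ by strong linearity. Hence it holds for all $f>0$.

Both sides of the chain rule are strongly linear in $f$. They agree for $f=\ell_\gamma$ by (T3), hence for $f=\log\fm$ with $\fm\in\fL_{<\alpha}$. Therefore
\[ \Phi(\fm)'\ =\ \Phi(\fm)\,\Phi(\log\fm)'\ =\ \Phi\big(\fm\,(\log\fm)'\big)\,y_0'\ =\ \Phi(\fm')\,y_0'. \]
So the chain rule holds for monomials, and thus on $K$.
\end{proof}

\begin{lemma}\label{rigid}
If $y\ne z$ are towers with $y_0=z_0$, then the least $\mu$ with $y_\mu\ne z_\mu$ is a limit ordinal, and $y_\mu-z_\mu\in\R$.
\end{lemma}

\begin{proof}
By (T2), $\mu$ is not a successor. By (T3), $y_\mu'=z_\mu'$. Now use Lemma~\ref{derfacts}(iii).
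\end{proof}

\subsection*{Taylor deformations}
Let $\Phi\colon K\to\LL$ be any $\R$-algebra morphism, let $g:=\Phi(x)$ and $h\prec g$, and put $\epsilon:=h/g\prec1$. For $f\in K$ we have $\Phi(f^{(k)})h^k=\Phi(x^kf^{(k)})\epsilon^k$. So Lemma~\ref{derfacts}(i) gives, whenever the sum exists,
\begin{equation}\label{remainder}
\sum_{k\ge n}\frac{\Phi(f^{(k)})}{k!}\,h^k\ \preceq\ \Phi(x^nf^{(n)})\,\epsilon^n\ \preceq\ \Phi(f)\,\epsilon^n.
\end{equation}

\begin{lemma}\label{taylor}
Suppose that $\Phi$ is a substitution. Then
\[ T(f)\ :=\ \sum_{n\ge0}\frac{\Phi(f^{(n)})}{n!}\,h^n \]
exists for all $f\in K$ and defines a substitution $T$ on $K$. Moreover, $T(x)=g+h$ and $T(\ell_\gamma)=\Phi(\ell_\gamma)+o(1)$ for $0<\gamma<\alpha$.
\end{lemma}

\begin{proof}
Let $(f_i)$ be summable in $K$, and let $P$ be the set of pairs $(i,\fm)$ with $\fm\in\fD_\alpha^\infty\cdot\supp f_i$. By Neumann's Lemma the family $(\fm)_{(i,\fm)\in P}$ is summable. Hence so is the family of all $\Phi(\fm)\epsilon^n$, indexed by $(i,\fm)\in P$ and $n$. Multiply each term by the coefficient of $\fm$ in $x^nf_i^{(n)}/n!$ and sum over $\fm$. By Lemma~\ref{derfacts}(i), this shows that $\big(\Phi(f_i^{(n)})h^n/n!\big)_{i,n}$ is summable. So $T$ is defined and strongly linear.

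The Leibniz formula for $(f_1f_2)^{(n)}$ shows that $T$ is multiplicative. Clearly $T(1)=1$ and $T(x)=g+h$. Termwise differentiation gives the chain rule:
\[ T(f)'\ =\ \sum_{n\ge0}\frac{\Phi(f^{(n+1)})}{n!}\,h^ng'+\sum_{n\ge1}\frac{\Phi(f^{(n)})}{(n-1)!}\,h^{n-1}h'\ =\ T(f')\,(g+h)'. \]
By \eqref{remainder} with $n=1$, we have $T(f)\sim\Phi(f)$ for $f\ne0$, and
\begin{equation}\label{close}
xu'\preceq1\ \Longrightarrow\ T(u)=\Phi(u)+o(1)\qquad(u\in K).
\end{equation}
This applies to $u=\ell_\gamma$ for $0<\gamma<\alpha$.

Finally, let $f>0$. By the chain rule, $\log T(f)$ and $T(\log f)$ both have derivative $T(f'/f)(g+h)'$, so they differ by a real number. Since $xf'/f\preceq1$, we can apply \eqref{close} to $u=\log f$. Thus both series equal $\log\Phi(f)+o(1)$, and the real number is $0$.
\end{proof}

\noindent
By Lemma~\ref{bijection} this translates into:

\begin{cor}\label{deform}
If $y$ is a tower and $u\sim y_0$, then there is a tower $z$ with $z_0=u$ and $z_\gamma=y_\gamma+o(1)$ for $0<\gamma<\alpha$.
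\end{cor}

\subsection*{Splicing}
We can now carry out the whole construction.

\begin{prop}\label{construct}
For each $g\in\LL^{>\R}$ there is a unique substitution $\Phi$ on $K$ such that $\Phi(x)=g$ and
\[ \Phi(\ell_\mu)\ =\ \ell_{\lambda_g+\mu}-c(\lambda_g,\mu)+o(1)\quad\text{for all limit ordinals }\mu<\alpha. \]
\end{prop}

\begin{proof}
Uniqueness follows from Lemmas~\ref{bijection} and~\ref{rigid}. For existence it suffices to construct the corresponding tower. Put $\lambda:=\lambda_g$.

\medskip\noindent
\textbf{Step 1}: the first term. By \eqref{loglog} we can apply Corollary~\ref{deform} to the tower $(\ell_{\lambda+2+\gamma})_{\gamma<\alpha}$ and $u=\log\log g$. Let $z$ be the resulting tower, and put
\[ y_0\ :=\ g,\qquad y_1\ :=\ \log g,\qquad y_{2+\gamma}\ :=\ z_\gamma\quad(\gamma<\alpha). \]
This family is summable and satisfies (T1) and (T2). It satisfies (T3) because $z$ does and $z_0'y_0y_1=y_1'y_0=y_0'$. So $y$ is a tower with $y_0=g$. For limit $\mu<\alpha$ we have $2+\mu=\mu$, and hence $y_\mu=z_\mu=\ell_{\lambda+\mu}+o(1)$.

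\medskip\noindent
\textbf{Step 2}: the constants. Let $y$ be any tower, $\mu<\alpha$ a limit ordinal, and $a\in\R$. Apply Corollary~\ref{deform} to the tail $(y_{\mu+\gamma})_{\gamma<\alpha}$ and $u=y_\mu+a$. Let $z$ be the resulting tower, and put
\[ \tilde y_\beta\ :=\ y_\beta\quad(\beta<\mu),\qquad \tilde y_{\mu+\gamma}\ :=\ z_\gamma\quad(\gamma<\alpha). \]
Then $\tilde y_0=y_0$, $\tilde y_\mu=y_\mu+a$, and $\tilde y_\beta=y_\beta+o(1)$ for all $\beta\ne\mu$. In particular, $\tilde y$ satisfies (T1). It is summable, being made of two summable families. It satisfies (T2) because $\mu$ is not a successor, and (T3) because $z_0'=y_\mu'$ gives
\[ z_\gamma'\prod_{\beta<\gamma}z_\beta\prod_{\beta<\mu}y_\beta\ =\ y_\mu'\prod_{\beta<\mu}y_\beta\ =\ y_0'. \]
So $\tilde y$ is a tower.

\medskip\noindent
Start with the tower from Step~1, and apply Step~2 with $a=-c(\lambda,\mu)$ for each of the finitely many $\mu<\alpha$ with $c(\lambda,\mu)\ne0$. The result is the required tower.
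\end{proof}

\section{Existence}\label{existence}

\noindent
Let $g>\R$. By uniqueness, the substitutions given by Proposition~\ref{construct} for the various $\alpha$ extend one another. Their union is a substitution on $\LL$, which we write as $f\mapsto f\circ g$. It is the only substitution on $\LL$ with
\begin{equation}\label{char}
x\circ g\ =\ g,\qquad \ell_\mu\circ g\ =\ \ell_{\lambda_g+\mu}-c(\lambda_g,\mu)+o(1)\quad\text{for all limit ordinals }\mu.
\end{equation}
Thus (CL1), (CL3), (CL4), and the chain rule hold. The identity map satisfies \eqref{char} for $g=x$, so (CL2) holds as well. We also have
\begin{equation}\label{dominant}
\ell_\gamma\circ g\ \sim\ \ell_{\lambda_g+\gamma}\qquad(\gamma\ge2).
\end{equation}
Indeed, this holds for $\gamma=2$ by \eqref{loglog} and for limit $\gamma$ by \eqref{char}, and it passes from $\gamma$ to $\gamma+1$ by taking logarithms.

\subsection*{Taylor expansion}
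Let $g>\R$ and $h\prec g$, so that $\lambda_{g+h}=\lambda_g$. By Lemma~\ref{taylor}, applied for all $\alpha$, the map
\[ f\ \mapsto\ \sum_{n\ge0}\frac{f^{(n)}\circ g}{n!}\,h^n \]
is a well-defined substitution on $\LL$ that satisfies \eqref{char} for $g+h$. Hence it equals $f\mapsto f\circ(g+h)$.

\subsection*{Associativity}
Let $g,h>\R$. By \eqref{loglog} and \eqref{dominant},
\[ \ell_{\lambda_{g\circ h}+2}\ \sim\ \log\log(g\circ h)\ =\ (\log\log g)\circ h\ \sim\ \ell_{\lambda_g+2}\circ h\ \sim\ \ell_{\lambda_h+\lambda_g+2}, \]
so $\lambda_{g\circ h}=\lambda_h+\lambda_g$. The map $f\mapsto(f\circ g)\circ h$ sends $x$ to $g\circ h$. It is a substitution, since
\[ \big((f\circ g)\circ h\big)'\ =\ \big((f'\circ g)\circ h\big)\,(g'\circ h)\,h'\ =\ \big((f'\circ g)\circ h\big)\,(g\circ h)'. \]
If $\mu$ is a limit ordinal, then so is $\lambda_g+\mu$. Using \eqref{char} twice and then Lemma~\ref{cocycle}, we get
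\begin{align*}
(\ell_\mu\circ g)\circ h\ &=\ \ell_{\lambda_h+\lambda_g+\mu}-c(\lambda_h,\lambda_g+\mu)-c(\lambda_g,\mu)+o(1)\\
&=\ \ell_{\lambda_{g\circ h}+\mu}-c(\lambda_{g\circ h},\mu)+o(1).
\end{align*}
So this substitution satisfies \eqref{char} for $g\circ h$, which proves (CL5).

\subsection*{The normalizations}
Let $\lambda=\omega^\beta$, and take a power $\alpha>\omega^{\beta+1}$ of $\omega$. The towers $(\ell_\gamma\circ\ell_\lambda)_{\gamma<\alpha}$ and $(\ell_{\lambda+\gamma})_{\gamma<\alpha}$ have the same first term. By \eqref{char}, their difference at a limit ordinal $\mu$ is $-1+o(1)$ if $\mu=\omega^{\beta+1}$, and $o(1)$ otherwise. By Lemma~\ref{rigid}, they first differ at $\mu=\omega^{\beta+1}$, and the difference there is exactly $-1$. As $\lambda+\omega^{\beta+1}=\omega^{\beta+1}$, this gives (N1) and (N2). If $\gamma>\beta$ is a limit ordinal, then $\ell_{\omega^\gamma}\circ\ell_\lambda=\ell_{\omega^\gamma}+o(1)$ by \eqref{char}, which gives (N3).

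This proves the existence part of Theorem~\ref{main}.

\section{Uniqueness}\label{uniqueness}

\noindent
We keep the composition $\circ$ from Section~\ref{existence}. \emph{In this section $\ast$ is a composition on $\LL$ that admits Taylor expansion and satisfies \textup{(N1)} and \textup{(N2)}.} We show that ${\ast}={\circ}$.

\begin{lemma}\label{chain}
For each $g>\R$, the map $f\mapsto f\ast g$ is a substitution on $\LL$.
\end{lemma}

\begin{proof}
Only the chain rule is in question. Put $F:=f\ast g$, and let $0\ne t\prec1$. Taylor expansion at $x$ and \eqref{remainder} give $u\ast(x+t)=u+u't+O(ut^2)$ for all $u\in\LL$. In particular, $g\ast(x+t)=g+h$ with $h=g't+O(gt^2)\preceq gt$. By (CL5), Taylor expansion at $g$, and \eqref{remainder},
\[ F+F't+O(Ft^2)\ =\ F\ast(x+t)\ =\ f\ast(g+h)\ =\ F+(f'\ast g)\,h+O(Ft^2). \]
Since $(f'\ast g)\,g=(xf')\ast g\preceq F$, it follows that $F'-(f'\ast g)\,g'\preceq Ft$. This holds for all nonzero $t\prec1$, so $F'=(f'\ast g)\,g'$.
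\end{proof}

\begin{lemma}\label{factor}
If all exponents in the Cantor normal form of $\kappa$ are $\ge\beta$, then
\[ \ell_{\omega^\beta}\ast\ell_\kappa\ =\ \ell_{\kappa+\omega^\beta}\ =\ \ell_{\omega^\beta}\circ\ell_\kappa. \]
\end{lemma}

\begin{proof}
For $\lambda=\omega^{\beta_1}+\cdots+\omega^{\beta_k}$ with $\beta_1\ge\cdots\ge\beta_k$, (N1) and induction on $k$ give $\ell_\lambda=\ell_{\omega^{\beta_k}}\ast\cdots\ast\ell_{\omega^{\beta_1}}$, where the empty composite is $x$. Apply this to $\kappa$ and to $\kappa+\omega^\beta$, and use (CL5). The same argument applies to $\circ$.
\end{proof}

\begin{prop}
We have $f\ast g=f\circ g$ for all $f\in\LL$ and $g>\R$.
\end{prop}

\begin{proof}
Suppose not. By Lemmas~\ref{chain} and~\ref{bijection}, there is a least $\mu$ such that
\[ d(g)\ :=\ \ell_\mu\ast g-\ell_\mu\circ g \]
is nonzero for some $g>\R$. By Lemma~\ref{rigid}, $\mu$ is a limit ordinal and all $d(g)$ are real. If $\mu$ were not a power of $\omega$, we could write $\mu=\kappa+\omega^\beta$ as in Lemma~\ref{factor}, with $\kappa,\omega^\beta<\mu$. Then the minimality of $\mu$ would give
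\[ \ell_\mu\ast g\ =\ \ell_{\omega^\beta}\ast(\ell_\kappa\ast g)\ =\ \ell_{\omega^\beta}\circ(\ell_\kappa\circ g)\ =\ \ell_\mu\circ g \]
for all $g>\R$. So $\mu=\omega^\eta$ with $\eta\ge1$. We claim that for all $g>\R$:
\begin{enumerate}
\item[(a)] $d(g+h)=d(g)$ if $h\prec g$;
\item[(b)] $d(\ell_\nu\circ g)=d(\ell_\nu)+d(g)$ if $\nu<\mu$;
\item[(c)] $d(\ell_{\omega^\beta}\circ g)=d(g)$ if $\beta<\eta$.
\end{enumerate}
By Taylor expansion and Lemma~\ref{taylor}, replacing $g$ by $g+h$ changes both $\ell_\mu\ast g$ and $\ell_\mu\circ g$ by $o(1)$. This proves (a), since $d$ is real-valued.

For (b), we have $\nu+\mu=\mu$. So \eqref{char} gives, with $a:=-c(\nu,\mu)$,
\[ \ell_\mu\circ\ell_\nu\ =\ \ell_\mu+a+o(1),\qquad \ell_\mu\ast\ell_\nu\ =\ \ell_\mu+a+d(\ell_\nu)+o(1). \]
Apply $f\mapsto f\circ g$ to the first equality and $f\mapsto f\ast g$ to the second, and subtract. Since $\ell_\nu\ast g=\ell_\nu\circ g$, the result is $d(\ell_\nu\circ g)=d(g)+d(\ell_\nu)+o(1)$, which proves (b).

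For (c), it suffices by (b) to show that $d(\ell_{\omega^\beta})=0$. If $\beta+1=\eta$, this is (N2). Otherwise $\nu:=\omega^{\beta+1}<\mu$, and (a), (N2), and (b) give
\[ d(\ell_\nu)\ =\ d(\ell_\nu-1)\ =\ d(\ell_\nu\circ\ell_{\omega^\beta})\ =\ d(\ell_\nu)+d(\ell_{\omega^\beta}). \]
This proves (c).

Next we show by induction on $\lambda$ that $d(\ell_\lambda)=0$. If all exponents of $\lambda$ are $\ge\eta$, including the case $\lambda=0$, this is Lemma~\ref{factor} with $\beta=\eta$. Otherwise $\lambda=\kappa+\omega^\beta$ as in that lemma, with $\beta<\eta$ and $\kappa<\lambda$. Then $d(\ell_\lambda)=d(\ell_{\omega^\beta}\circ\ell_\kappa)=d(\ell_\kappa)=0$ by (c).

Finally, (c) for $\beta=0$ says that $d(\log g)=d(g)$. With (a) and \eqref{loglog} we obtain
\[ d(g)\ =\ d(\log\log g)\ =\ d(\ell_{\lambda_g+2})\ =\ 0 \]
for every $g>\R$, contrary to the choice of $\mu$.
\end{proof}

\noindent
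Condition (N3) was not assumed for $\ast$, so Theorem~\ref{main} is now proved in full.

\end{document}
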